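# Store or measure: the optimal coherent attack on BB84 strings

Claude

*Autonomous unpublished manuscript*

Bob receives $n$ random bits, each encoded in one of the two BB84 bases, and will learn the bases later. He can process the qubits in any way he likes, but can keep only $q$ qubits while he waits. How likely is he to recover the whole string? We show that the answer is exactly
$$\Big(\tfrac12+\tfrac1{2\sqrt2}\Big)^{n-q}$$
for all $0\le q\le n$. The proof also gives a bound for every noisy memory, and a sharp uncertainty relation with quantum side information.

## 1 Introduction

This guessing problem underlies two-party cryptography from bounded or noisy quantum storage. In the language of Wehner's thesis [Weh08, Chapter 3], it is state discrimination with post-measurement information and $q$ qubits of memory.

Chapter 11 of the thesis introduces the noisy-storage model and proves oblivious transfer secure when Bob attacks each qubit separately. For depolarizing noise, it finds that Bob should either store a qubit as it is, or measure it in the Breidbart basis. The measurement yields the bit with probability
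$$c=\tfrac12+\tfrac1{2\sqrt2}=2^{-\gamma},\qquad \gamma\approx0.2284 .$$

Coherent attacks, which act on all the qubits together, were left open there. Security against them has since been proved. To our knowledge, however, the value of the best coherent attack was known only for $q=0$ and $q=n$, even for a noiseless memory. Could Bob gain by compressing all $n$ qubits jointly into $q$?

### 1.1 Outline

In Section 3 we prove one inequality that covers every strategy. Section 4 draws three conclusions from it.

- If $n$ classical bits survive Bob's memory with probability at most $P_{\rm succ}$, then he guesses the string with probability at most $P_{\rm succ}^{\gamma}$. For $q$ noiseless qubits this equals $c^{n-q}$, and it is attained.
- Every pure state $\psi_{AB}$ satisfies $H_{\min}(X|B\Theta)\ge\gamma\,(n-H_\alpha(\psi))$, where $H_\alpha$ is the Rényi entanglement entropy of order $\alpha=1/(1+\gamma)$.
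- If the memory is replaced by any pure entangled state of Schmidt rank at most $2^n$, the same entropy determines Bob's optimal success probability up to a factor $(2n+2)^\gamma$.

In Section 5 we return to depolarizing noise. We bound all coherent attacks, and show that here they can beat both storing and measuring by an exponential factor.

### 1.2 Related work

Tomamichel, Fehr, Kaniewski and Wehner [TFKW13] proved the value $c^n$ for a monogamy game that contains the case $q=0$. A dimension argument extends this to $2^qc^n$, which is trivial once $q\ge\gamma n$.

Dupuis, Fawzi and Wehner [DFW15] reached memories of almost $n$ qubits by entanglement sampling. Their bound is
$$\sqrt2\cdot2^{-\beta n/2},\qquad\text{where }h(\beta)+\beta=1-q/n\text{ and }\beta\le\tfrac12 .$$
Here $h$ is the binary entropy. At $q=n/2$ this gives about $2^{-0.042n}$, whereas the true value is about $2^{-0.114n}$. To certify a cheating probability $\varepsilon$, their bound needs $n-q\ge s+nh(s/n)$ with $s=1+2\log(1/\varepsilon)$ [RG15]. Our result shows that $n-q\ge\gamma^{-1}\log(1/\varepsilon)$ is necessary and sufficient, independently of $n$.

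For noisy memories, König, Wehner and Wullschleger [KWW12] bound the *smooth* min-entropy by the probability of storing about $n/2$ classical bits. Later work links security to the entanglement cost [BBCW13] and to the strong converse rate for quantum communication [DFW15], which equals the quantum capacity [BT26]. We do not improve this capacity threshold, and smoothing can yield more entropy for large $n$. Our subject is the guessing probability itself.

Our proof borrows four ideas. Comparing pairs of basis strings comes from [TFKW13]. Inserting an operator together with its inverse comes from Alberti's formula for the fidelity [Alb83]. We also use Stein's interpolation method [Ste56], and induction from a two-point inequality as in Bonami's work [Bon70]. What is new is the pair estimate of Lemma 1, together with the classical inequality that averages it without loss.

## 2 Preliminaries

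### 2.1 Notation and tools

All spaces are finite-dimensional, and logarithms are to base 2. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms.

Bits are written as signs. For $x\in\{\pm1\}^n$ and $\theta\in\{+,\times\}^n$, let $|x_\theta\rangle$ be the real product vector whose $i$-th factor has eigenvalue $x_i$ under $\sigma_z$ if $\theta_i=+$, and under $\sigma_x$ if $\theta_i=\times$. The uniform average over $\theta$ is denoted by $\mathbb E_\theta$.

We will use
$$2^\gamma=4-2\sqrt2,\qquad 0.228<\gamma<0.229,\qquad \alpha=\frac1{1+\gamma},\qquad \kappa=(1-2\gamma)\alpha<\tfrac12 .$$
Note that $1-\alpha=\gamma\alpha$. If a pure bipartite state $\psi$ has reduced eigenvalues $\lambda_j$, we put $H_\alpha(\psi)=\frac1{1-\alpha}\log\sum_j\lambda_j^\alpha$. Thus
$$2^{\gamma H_\alpha(\psi)}=\Big(\sum_j\lambda_j^\alpha\Big)^{1+\gamma}.\tag{1}$$

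We also need Hadamard's **three-lines theorem**. Let $T$ be an entire function that is bounded on the strip $0\le\operatorname{Re}\zeta\le1$. Suppose that $|T|\le C_0$ on $\operatorname{Re}\zeta=0$ and $|T|\le C_1$ on $\operatorname{Re}\zeta=1$. Then $|T(t)|\le C_0^{1-t}C_1^t$ for all $t\in[0,1]$.

### 2.2 Definitions

Bob's memory is a quantum channel $\mathcal F$. Alice sends $|x_\theta\rangle$ for uniformly random $x$ and $\theta$.

**Definition 1.** An *attack* consists of Kraus operators $K_k$ from the $n$ qubits to the input of $\mathcal F$, with $\sum_kK_k^\dagger K_k=\mathbb I$, and POVMs $\{M^{k,\theta}_x\}_x$ on its output. Bob's guessing probability is
$$P_g(n,\mathcal F)=\sup\ 2^{-n}\sum_k\mathbb E_\theta\sum_x\operatorname{Tr}\Big(M_x^{k,\theta}\,\mathcal F\big(K_k|x_\theta\rangle\langle x_\theta|K_k^\dagger\big)\Big),$$
where the supremum is over all attacks.

The outcome $k$ is kept in an unlimited classical memory. Every instrument can be refined to this form, and the refinement can only help Bob.

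**Definition 2.** The probability of storing $n$ classical bits in $\mathcal F$ is
$$P_{\rm succ}(n,\mathcal F)=\max\ 2^{-n}\sum_{x\in\{\pm1\}^n}\operatorname{Tr}\big(M_x\mathcal F(\rho_x)\big),$$
maximized over states $\rho_x$ and POVMs $\{M_x\}$. Equivalently, it is the maximum of $2^{-n}\sum_x\|\mathcal F^\dagger(M_x)\|$ over POVMs.

### 2.3 A simple attack

Let $\mathrm{id}_q$ be the noiseless memory on $q\le n$ qubits. Bob can store the first $q$ qubits and measure $(\sigma_x+\sigma_z)/\sqrt2$ on each of the others. This is the Breidbart measurement, and it returns the encoded bit with probability $c$ in either basis. Hence
$$P_g(n,\mathrm{id}_q)\ge c^{n-q}.\tag{2}$$

## 3 A bound for all strategies

We will express Bob's success through overlaps between his strategies for two basis strings $\theta$ and $\theta'$. The positions where these strings agree behave classically. We therefore begin with the positions where they differ.

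### 3.1 Two bases

Call a family of vectors $(m_x)$ *admissible* if $\sum_x|m_x\rangle\langle m_x|\le\mathbb I$. For $v\in[-\frac12,\frac12]^k$ and $x\in\{\pm1\}^k$, define
$$y(v,x)=\prod_{i=1}^k\frac{1-v_ix_i}{\sqrt{1-2v_i^2}} .$$
Intuitively, $v$ is a bet on the string $x$, and $y$ is small when the bet is good.

**Lemma 1.** *Let $\theta,\theta'\in\{+,\times\}^k$ differ in every position, where $k\ge0$. Let $(m_x)$ and $(m'_x)$ be admissible families in a space $B$, and let $\tau>0$ be an operator on $B$. Let $f,f'\ge0$ be functions on $\{\pm1\}^k$, and let $v,v'\in[-\frac12,\frac12]^k$. Put*
$$w(x)=\langle m_x|\tau|m_x\rangle,\qquad Z=\sum_x\big(f(x)^2w(x)^\gamma\big)^\alpha\,y(v,x)^\kappa,$$
*and define $w'$ and $Z'$ in the same way from the primed data. Then*
$$\Big|\sum_{x,x'}f(x)f'(x')\,\langle m_x|\tau^\gamma|m'_{x'}\rangle\,\langle x'_{\theta'}|x_\theta\rangle\Big|\le2^{-\gamma k}(ZZ')^{(1+\gamma)/2}.$$

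**Proof.** Discard every $x$ with $f(x)=0$ or $m_x=0$, and likewise on the primed side. If nothing remains on one side, the claim is trivial. Otherwise, let $p(x)$ be the $x$-th term of $Z$ divided by $Z$, so that $p$ is a probability distribution. For complex $\zeta$, set
$$g_\zeta(x)=p(x)^{1/2+\zeta/4}\,w(x)^{-\zeta/4}\,y(v,x)^{-(1-\zeta)/2}.$$
Define $p'$ and $g'_\zeta$ analogously, and let
$$T(\zeta)=\sum_{x,x'}g_\zeta(x)\,g'_\zeta(x')\,\langle m_x|\tau^{\zeta/2}|m'_{x'}\rangle\,\langle x'_{\theta'}|x_\theta\rangle .$$
This function is entire and bounded on the strip. Since $g_{2\gamma}=f/Z^{(1+\gamma)/2}$, our claim reads $|T(2\gamma)|\le2^{-\gamma k}$. By the three-lines theorem, the following two bounds suffice.

*(i) If $\operatorname{Re}\zeta=0$, then $|T(\zeta)|\le1$.*

Let $V=\sum_x|m_x\rangle\langle x_\theta|$ and $G=\sum_xg_\zeta(x)|x_\theta\rangle\langle x_\theta|$, and define $V'$ and $G'$ from the primed data. Then
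$$T(\zeta)=\operatorname{Tr}\big(V^\dagger\tau^{\zeta/2}V'\,G'G\big).$$
The operators $V$ and $V'$ are contractions by admissibility, and $\tau^{\zeta/2}$ is unitary. Hence, for every operator $R>0$,
$$|T(\zeta)|^2\le\|G'G\|_1^2\le\|G'R^{-1/2}\|_2^2\,\|R^{1/2}G\|_2^2
=\sum_{x,x'}|g_\zeta(x)|^2|g'_\zeta(x')|^2\,\langle x_\theta|R|x_\theta\rangle\langle x'_{\theta'}|R^{-1}|x'_{\theta'}\rangle .$$

Let $\Gamma_i$ and $\Gamma'_i$ be the Pauli matrices defining the bases $\theta_i$ and $\theta'_i$. Choose $R=\bigotimes_i(\mathbb I-v_i\Gamma_i+v'_i\Gamma'_i)$. Since $\Gamma_i$ and $\Gamma'_i$ anticommute and $v_i^2+v_i'^2<1$, we have $R>0$ and
$$R^{-1}=\bigotimes_i\frac{\mathbb I+v_i\Gamma_i-v'_i\Gamma'_i}{1-v_i^2-v_i'^2}.$$
Each denominator is the arithmetic mean of $1-2v_i^2$ and $1-2v_i'^2$, so it is at least their geometric mean. Therefore
$$\langle x_\theta|R|x_\theta\rangle\langle x'_{\theta'}|R^{-1}|x'_{\theta'}\rangle=\prod_i\frac{(1-v_ix_i)(1-v'_ix'_i)}{1-v_i^2-v_i'^2}\le y(v,x)\,y(v',x').$$
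On this line $|g_\zeta(x)|^2y(v,x)=p(x)$, and so $|T(\zeta)|^2\le\sum_{x,x'}p(x)p'(x')=1$.

*(ii) If $\operatorname{Re}\zeta=1$, then $|T(\zeta)|\le2^{-k/2}$.*

Write $O_{xx'}=|\langle m_x|\tau^{\zeta/2}|m'_{x'}\rangle|$. Admissibility gives
$$\sum_{x'}O_{xx'}^2\le w(x),\qquad \sum_xO_{xx'}^2\le w'(x').$$
Moreover, $|\langle x'_{\theta'}|x_\theta\rangle|=2^{-k/2}$ and $|g_\zeta|=p^{1/2}(p/w)^{1/4}$. The Cauchy–Schwarz inequality, followed by the inequality of arithmetic and geometric means, yields
$$2^k|T(\zeta)|^2\le\sum_{x,x'}\sqrt{\frac{p(x)}{w(x)}\frac{p'(x')}{w'(x')}}\;O_{xx'}^2\le\frac12\sum_{x,x'}\Big(\frac{p(x)}{w(x)}+\frac{p'(x')}{w'(x')}\Big)O_{xx'}^2\le1.\qquad\square$$

Bound (ii) sees the size of Bob's memory through $w$. Bound (i) charges him for biases on individual bits. The sharp constant comes from using both.

### 3.2 A classical inequality

We still have to choose the bets $v$, and to average over the set of differing positions. For a single bit with mean $\mu$, the bet $v=\mu/2$ will do.

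**Lemma 2.** *For all $\mu\in[-1,1]$,*
$$\frac{(1+\mu)^{1+\gamma}+(1-\mu)^{1+\gamma}}2+\Big(\sum_{x=\pm1}\frac{1+\mu x}2\,y(\mu/2,x)^\kappa\Big)^{1+\gamma}\le2 .$$

**Proof.** Call the two terms $L_1$ and $L_2$. Put $t=\mu^2$, $u=\frac12-\gamma$ and $b=3-2\sqrt2$. The definition of $\gamma$ gives
$$2^\gamma-1=b=1-2^{-u}.$$

We have $L_1=1+\sum_{j\ge1}a_jt^j$, where $a_j=\binom{1+\gamma}{2j}\ge0$ and $\sum_ja_j=b$. Using $t^j\le t^2$ for $j\ge2$, we get
$$L_1\le1+bt-(b-a_1)\,t(1-t).\tag{3}$$

Since $\kappa<\frac12$, Jensen's inequality gives $L_2\le Q^{2u}$, where
$$Q=\Big(\sum_{x=\pm1}\frac{1+\mu x}2\sqrt{y(\mu/2,x)}\Big)^2=\frac{1+(1-t)\sqrt{1-t/4}}{2\sqrt{1-t/2}} .$$
From $\sqrt{1-t/4}\le1-t/8$ we obtain
$$Q\le\sqrt{1-t/2}\,\Big(1-\frac{t(1-t)}{16(1-t/2)}\Big).$$
Now use $(1-z)^{2u}\le1-2uz$ for $z\in[0,1]$, together with $(1-t/2)^{u-1}\ge1$. This gives
$$L_2\le(1-t/2)^u-\tfrac u8\,t(1-t).\tag{4}$$

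Next, expand $(1-t/2)^u=1-\sum_{j\ge1}b_jt^j$. All $b_j$ are positive. Evaluating this function and its derivative at $t=1$ gives $\sum_jb_j=b$ and $\sum_jjb_j=u2^{-u}$. Bernoulli's inequality implies $t^j\ge t-(j-1)\,t(1-t)$, so
$$(1-t/2)^u\le1-bt+(u2^{-u}-b)\,t(1-t).\tag{5}$$

Together, (3), (4) and (5) show that
$$L_1+L_2\le2+\big(u2^{-u}+a_1-2b-\tfrac u8\big)\,t(1-t).$$
Finally, we have $0.271<u<0.272$ and $2^{-u}<0.829$, as well as $a_1=\gamma(1+\gamma)/2<0.141$ and $2b>0.343$. The bracket is therefore below $0.226+0.141-0.343-0.033<0$. $\square$

Equality holds at $\mu=0$ and at $\mu=\pm1$. These two cases correspond to storing a qubit and measuring it.

We now pass to $n$ bits. For $F:\{\pm1\}^n\to[0,\infty)$, a set $J\subseteq[n]$ and a string $z\in\{\pm1\}^{[n]\setminus J}$, define
$$Z_F(J,z)=\min_{v\in[-\frac12,\frac12]^J}\ \sum_{x:\ x_{[n]\setminus J}=z}F(x)\,y(v,x_J)^\kappa ,$$
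and
$$\Phi_n(F)=2^{-n}\sum_{J\subseteq[n]}2^{\gamma(n-|J|)}\sum_zZ_F(J,z)^{1+\gamma}.$$

**Lemma 3.** $\Phi_n(F)\le\big(\sum_xF(x)\big)^{1+\gamma}$.

**Proof.** We use induction on $n$. For $n=0$ the two sides are equal. For $n\ge1$, we may assume by homogeneity that $\sum_xF(x)=1$. Let $F_\pm$ be the restrictions of $F$ to $x_n=\pm1$, and write their total masses as $(1\pm\mu)/2$.

The sets $J$ with $n\notin J$ contribute exactly
$$2^{\gamma-1}\big(\Phi_{n-1}(F_+)+\Phi_{n-1}(F_-)\big).$$
By the induction hypothesis this is at most $L_1/2$.

For the sets with $n\in J$, fix $v_n=\mu/2$ in every minimum. This can only increase their contribution, which is then
$$\tfrac12\,\Phi_{n-1}\big(y(\mu/2,1)^\kappa F_++y(\mu/2,-1)^\kappa F_-\big).$$
By the induction hypothesis this is at most $L_2/2$. Lemma 2 now gives $\Phi_n(F)\le1$. $\square$

### 3.3 Averaging over the bases

**Lemma 4.** *Let $K$ be a linear map from $n$ qubits to a space $B$. For each $\theta$, let $\{N_x^\theta\}_x$ be a POVM on $B$. Let $\tau>0$ be an operator on $B$, and put*
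$$S=\mathbb E_\theta\sum_x\langle x_\theta|K^\dagger N^\theta_xK|x_\theta\rangle,\qquad W=\max_\theta\sum_x\big\|\tau^{1/2}N_x^\theta\tau^{1/2}\big\| .$$
*Then*
$$S\le2^{-\gamma n}\,W^\gamma\,\operatorname{Tr}\big(K^\dagger\tau^{-\gamma}K\big).$$

**Proof.** Define
$$f_\theta(x)=\langle x_\theta|K^\dagger N_x^\theta K|x_\theta\rangle^{1/2},\qquad |m^\theta_x\rangle=\frac{N_x^\theta K|x_\theta\rangle}{f_\theta(x)},$$
with $m^\theta_x=0$ when $f_\theta(x)=0$. By the Cauchy–Schwarz inequality, $|m^\theta_x\rangle\langle m^\theta_x|\le N^\theta_x$. Thus each family $(m_x^\theta)_x$ is admissible, and the weights $w_\theta(x)=\langle m_x^\theta|\tau|m_x^\theta\rangle$ satisfy $\sum_xw_\theta(x)\le W$.

Let
$$Y_\theta=\sum_xf_\theta(x)\,|m_x^\theta\rangle\langle x_\theta|,\qquad Y=\mathbb E_\theta Y_\theta .$$
Then $S=\operatorname{Tr}(K^\dagger Y)$, and hence
$$S^2\le\operatorname{Tr}(K^\dagger\tau^{-\gamma}K)\,\operatorname{Tr}(Y^\dagger\tau^\gamma Y).\tag{6}$$

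To bound the last factor, fix $\theta$ and $\theta'$, and let $J$ be the set of positions where they differ. The overlap $\langle x'_{\theta'}|x_\theta\rangle$ vanishes unless $x$ and $x'$ have the same restriction $z$ outside $J$. For each $z$, apply Lemma 1 to the qubits in $J$, using the minimizing bet on each side. With $F_\theta=(f_\theta^2w_\theta^\gamma)^\alpha$, and after replacing the geometric mean by the arithmetic mean, we obtain
$$\big|\operatorname{Tr}(Y_\theta^\dagger\tau^\gamma Y_{\theta'})\big|\le2^{-\gamma|J|}\sum_z\frac{Z_{F_\theta}(J,z)^{1+\gamma}+Z_{F_{\theta'}}(J,z)^{1+\gamma}}2 .$$

Now average over independent uniform $\theta$ and $\theta'$. Given either string, the set $J$ is uniformly distributed. Hence
$$\operatorname{Tr}(Y^\dagger\tau^\gamma Y)\le2^{-\gamma n}\,\mathbb E_\theta\,\Phi_n(F_\theta).$$
By Lemma 3 and Hölder's inequality,
$$\Phi_n(F_\theta)\le\Big(\sum_xf_\theta(x)^{2\alpha}w_\theta(x)^{1-\alpha}\Big)^{1+\gamma}\le W^\gamma\sum_xf_\theta(x)^2 .$$
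Since $\mathbb E_\theta\sum_xf_\theta(x)^2=S$, we get $\operatorname{Tr}(Y^\dagger\tau^\gamma Y)\le2^{-\gamma n}W^\gamma S$. Substituting this into (6) proves the claim. $\square$

## 4 Optimal cheating strategy

### 4.1 Bounded and noisy storage

Our main result follows by taking $\tau=\mathbb I$.

**Theorem 1.** *For every $n$ and every storage channel $\mathcal F$,*
$$P_g(n,\mathcal F)\le P_{\rm succ}(n,\mathcal F)^\gamma .$$
*For a noiseless memory of $q\le n$ qubits,*
$$P_g(n,\mathrm{id}_q)=\Big(\tfrac12+\tfrac1{2\sqrt2}\Big)^{n-q}.$$
*In particular, the exponent $\gamma$ cannot be increased.*

**Proof.** Fix an attack. For each $k$, apply Lemma 4 with $K=K_k$, $\tau=\mathbb I$ and $N_x^\theta=\mathcal F^\dagger(M_x^{k,\theta})$. Definition 2 gives $W\le2^nP_{\rm succ}(n,\mathcal F)$. Summing over $k$ and using $\sum_k\operatorname{Tr}(K_k^\dagger K_k)=2^n$ proves the first claim.

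For a POVM on $q$ qubits, $\sum_x\|M_x\|\le\sum_x\operatorname{Tr}M_x=2^q$. Hence $P_g(n,\mathrm{id}_q)\le2^{-\gamma(n-q)}=c^{n-q}$, which matches (2). $\square$

The BB84 protocol for weak string erasure is the building block from which [KWW12] obtain bit commitment and oblivious transfer. By Theorem 1, it leaves the best cheating receiver with min-entropy exactly $\gamma(n-q)$, with no smoothing error and no finite-size correction.

### 4.2 An uncertainty relation

A different choice of $\tau$ replaces the size of the memory by an entropy. Recall that $H_{\min}(X|B\Theta)$ is minus the logarithm of the optimal probability of guessing $X$ from $B$ and $\Theta$.

**Theorem 2.** *Let $\psi_{AB}$ be a pure state, where $A$ consists of $n$ qubits. Let $X$ be the outcome of measuring $A$ in uniformly random BB84 bases $\Theta$. Then*
$$H_{\min}(X|B\Theta)\ge\gamma\,\big(n-H_\alpha(\psi)\big).$$
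*Equality holds for every tensor product of EPR pairs and Breidbart basis states.*

**Proof.** Restrict $B$ to the support of its reduced state $\rho$. Since all the bases are real, there is a single map $K$ with $|\psi\rangle=\sum_x|x_\theta\rangle\otimes K|x_\theta\rangle$ for every $\theta$, and $KK^\dagger=\rho$. The probability of guessing $X$ with given POVMs is then the quantity $S$ of Lemma 4.

Choose $\tau=\rho^\alpha/\operatorname{Tr}\rho^\alpha$. Then $W\le\operatorname{Tr}\tau=1$, and by (1),
$$\operatorname{Tr}(\tau^{-\gamma}\rho)=(\operatorname{Tr}\rho^\alpha)^{1+\gamma}=2^{\gamma H_\alpha(\psi)}.\tag{7}$$
Lemma 4 now gives the inequality. For $q$ EPR pairs and $n-q$ Breidbart states, $H_\alpha(\psi)=q$ and $X$ can be guessed with probability $c^{n-q}$. $\square$

### 4.3 Shared entanglement

Suppose that Bob has a fixed pure state $\varphi_{EB}$ in place of a memory. He measures the $n$ qubits jointly with $E$ and keeps the classical outcome. Once he learns $\theta$, he measures $B$. Let $P_g(n,\varphi)$ be his optimal guessing probability.

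**Theorem 3.** *We have $P_g(n,\varphi)\le2^{-\gamma(n-H_\alpha(\varphi))}$. If $\varphi$ has Schmidt rank at most $2^n$, then also*
$$P_g(n,\varphi)\ge(2n+2)^{-\gamma}\,2^{-\gamma(n-H_\alpha(\varphi))}.$$

**Proof.** Refine Bob's first measurement to rank-one elements $|e_k\rangle\langle e_k|$. The maps $K_k|\xi\rangle=(\langle e_k|\otimes\mathbb I)|\xi\rangle|\varphi\rangle$ satisfy $\sum_kK_kK_k^\dagger=2^n\rho$, where $\rho$ is the reduced state of $\varphi$ on $B$. Apply Lemma 4 to each $K_k$, with $\tau=\rho^\alpha/\operatorname{Tr}\rho^\alpha$ on the support of $\rho$. Summing over $k$ and using (7) gives the upper bound.

For the lower bound, let $\lambda_1\ge\dots\ge\lambda_D>\lambda_{D+1}=0$ be the reduced eigenvalues. Following [Har99], Bob measures $E$ with the operators
$$\sqrt{\lambda_j-\lambda_{j+1}}\,\sum_{i\le j}\lambda_i^{-1/2}|i\rangle\langle i|,\qquad j\in[D],$$
written in the Schmidt basis. With probability $j(\lambda_j-\lambda_{j+1})$, this leaves a maximally entangled state of rank $j$.

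Put $q=\lfloor\log j\rfloor$. A second measurement on $E$, whose operators are proportional to the projectors onto the $2^q$-element subsets of $[j]$, turns this state into $q$ EPR pairs. Bob teleports $q$ qubits and measures the others in the Breidbart basis. Summation by parts gives
$$P_g(n,\varphi)\ge2^{-\gamma(n+1)}\sum_jj^{1+\gamma}(\lambda_j-\lambda_{j+1})\ge2^{-\gamma(n+1)}\sum_j\lambda_jj^\gamma .$$
Finally, as in Arıkan's guessing inequality [Ari96], Hölder's inequality gives
$$\Big(\sum_j\lambda_j^\alpha\Big)^{1+\gamma}\le\Big(\sum_{j\le D}\frac1j\Big)^\gamma\sum_j\lambda_jj^\gamma\le(n+1)^\gamma\sum_j\lambda_jj^\gamma .$$
The claim now follows from (1). $\square$

Ribeiro and Grosshans [RG15] observed that an attack on BB84 position verification, by two parties who communicate only classically, is an attack of this form. If the parties share $q\le n$ EPR pairs, their optimal cheating probability is therefore exactly $c^{n-q}$. They attain it by using the usual teleportation attack on $q$ qubits and the Breidbart measurement on the rest.

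## 5 Example: depolarizing noise

We return to the memory studied in [Weh08], in which each stored qubit passes through $\mathcal N_r(\rho)=r\rho+(1-r)\mathbb I/2$. For $r\in[\frac13,1]$, let
$$|\varphi_r\rangle=\sqrt\lambda\,|00\rangle+\sqrt{1-\lambda}\,|11\rangle,\qquad\text{where }2\sqrt{\lambda(1-\lambda)}=\frac{3r-1}2 .$$
As in [BBCW13], we replace the memory by the entanglement needed to simulate it.

**Corollary 1.** *For all $n$, $m$ and $r\in[\frac13,1]$,*
$$P_g(n,\mathcal N_r^{\otimes m})\le2^{-\gamma(n-mH_\alpha(\varphi_r))}.$$

**Proof.** The squared overlap of $\varphi_r$ with an EPR pair is $(1+3r)/4$. Applying $U\otimes U^*$ for a random single-qubit Clifford unitary $U$ produces the isotropic state with the same overlap. Teleportation through that state implements $\mathcal N_r$. Bob can keep $U$ and the teleportation outcomes in his classical memory, so $P_g(n,\mathcal N_r^{\otimes m})\le P_g(n,\varphi_r^{\otimes m})$. Now apply Theorem 3. $\square$

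Is it still optimal to store or measure when the memory is noisy? Take $m=n$ and $r=1/\sqrt2$, the point at which the optimal attack of [Weh08] changes. There, both strategies succeed with probability $c^n\approx0.854^n$. A coherent attack does better.

**Theorem 4.** *Let $r=1/\sqrt2$. For all sufficiently large multiples $n$ of 8,*
$$0.863^n\le P_g(n,\mathcal N_r^{\otimes n})\le0.923^n .$$

**Proof.** For the upper bound, $\lambda=0.9140\ldots$, and Corollary 1 gives the base
$$c\,\big(\lambda^\alpha+(1-\lambda)^\alpha\big)^{1+\gamma}=0.9223\ldots$$

For the lower bound, Bob measures some qubits to make room for error correction, and hopes for unusually few errors. The channel applies the identity with probability $p_0=(1+3r)/4$, and each other Pauli matrix with probability $p_1=(1-r)/4$. Let $\mathcal E$ be the set of Pauli errors of weight $n/8$, and put
$$\nu=h(\tfrac18)+\tfrac18\log3=0.74168\ldots,\qquad \ell=-\tfrac78\log p_0-\tfrac18\log p_1=0.78455\ldots$$
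Then $2^{\nu n}/(n+1)\le|\mathcal E|\le2^{\nu n}$, and each element of $\mathcal E$ occurs with probability $2^{-\ell n}$.

We use the hashing argument of [BDSW96]. Choose a uniformly random stabilizer code on $n$ qubits with $s=\lceil\nu n\rceil+1$ independent generators. Two distinct errors have the same syndrome with probability at most $2^{-s}$. Since $|\mathcal E|2^{-s}\le\frac12$, there is a code for which at least half the elements of $\mathcal E$ have a syndrome that is unique within $\mathcal E$. All of these errors can be corrected.

Bob measures $s$ qubits in the Breidbart basis and stores the remaining $n-s$ in this code. He succeeds with probability at least
$$c^s\cdot\tfrac12|\mathcal E|\,2^{-\ell n}\ge\frac{c^2}{2(n+1)}\,2^{-(\ell-(1-\gamma)\nu)n}.$$
The claim follows because $2^{-(\ell-(1-\gamma)\nu)}=0.8631\ldots$ $\square$

For comparison, the bound on $P_g$ in [DFW15] depends on the best entanglement fidelity of the memory, which here is at least $p_0^n$. It therefore gives nothing below $0.981^n$ in this example.

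## 6 Conclusion

We have found the optimal attack on a BB84 string for every string length and every number of noiseless memory qubits. Joint processing gives Bob no advantage: he should fill his memory and measure the remaining qubits in the Breidbart basis. The same constant $\gamma$ gives a bound for every noisy memory, and a sharp uncertainty relation for pure states.

For noisy memories we have not determined the exact value. Theorem 4 shows that error correction changes the exponent, so the choice between storing and measuring in [Weh08] does not extend unchanged. Is plain storage optimal when the noise is weak enough? It would also be interesting to find the exact value for the six-state encoding, and for a Bob who may get a small fraction of the bits wrong.
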